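\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Optimal Online Hardness\\ for Large Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online algorithms for finding a large independent set in the
Erd\H{o}s--R\'enyi random graph $\G(n,p)$. Gamarnik, K{\i}z{\i}lda\u{g} and
Warnke proved that such an algorithm, even with a limited budget of future
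queries, reaches size $(1+\eps)\log_b(np)$ only with probability
$(np)^{-\Omega(\log_b(np))}$. Here $b=1/(1-p)$, and the bound is uniform over
$d/n\le p\le 1-n^{-1/d}$ for a large constant~$d$. Their proof is based on the
Overlap Gap Property.

We derive the full theorem from a Chernoff-type argument. Each accepted vertex
receives a score, and a calculation involving only that vertex bounds the
exponential moment of its score. Markov's inequality does the rest. The proof
uses no correlated instances, no stopping time and no union bound over vertex
sets. It also gives better constants: for constant~$p$ and no look-ahead, the
exponent in the probability bound is asymptotically optimal.
\end{abstract}

\section{Introduction}

This paper concerns online algorithms that search for a large independent set in
the Erd\H{o}s--R\'enyi random graph $\G(n,p)$. Throughout, we write
\[
b:=\frac{1}{1-p}\qquad\text{and}\qquad L:=\log_b(np).
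\]
For constant $p$, the independence number is $(2+o(1))L$ with high
probability~\cite{GM75,BE76}, and the greedy algorithm attains half of
this~\cite{GM75}. Karp~\cite{Kar76} asked in 1976 whether a polynomial-time
algorithm can reach $(1+\eps)L$ for some fixed $\eps>0$.

Gamarnik, K{\i}z{\i}lda\u{g} and Warnke~\cite{GKW25} showed that the answer is
negative for online algorithms, whatever their running time, and even when they
may look ahead to a limited extent. The two main ingredients of their proof are a
family of correlated random graphs and a stopping time. Later
work~\cite{DKMMW26} on a related problem dispensed with the first of these, which
suggests the following question:
\begin{center}
\emph{Can online hardness be proved by examining one vertex at a time?}
\end{center}
We show that it can. The result is a one-page proof of the main theorem
of~\cite{GKW25}, with look-ahead, for the whole range of~$p$, and with the same
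strong probability bound.

\subsection{Online Algorithms: Informal Description}

An online algorithm inspects the vertices one by one, in an order that it may
choose adaptively. On inspecting a vertex, it learns the adjacencies of that
vertex to those inspected earlier. It must then accept or reject the vertex for
good, keeping the accepted set independent. The output is denoted by $\A(G)$.

\paragraph{Future Queries}
The algorithm may also ask for the status of any other vertex-pairs. Such a query
is charged only if both endpoints end up in the output. We write $Q$ for the
number of charged pairs, and call the algorithm \emph{$c$-restricted} if
$Q\le cL^2$ always holds. The greedy algorithm has $Q=0$. See
Definition~\ref{def:online} for the formal model.

\subsection{Prior Work: Lower Bounds for Online Algorithms}\label{sec:prior}

\paragraph{Overlap Gap Property}
The proof in~\cite{GKW25} adapts the Overlap Gap Property (OGP) framework of
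Gamarnik and Sudan~\cite{GS17} to the online setting. It halts the algorithm when
the accepted set reaches a critical size, and resamples the unrevealed pairs to
obtain $m=\Theta(\eps^{-2})$ correlated graphs. Jensen's inequality bounds from
below the probability of succeeding on all of them. A first moment calculation
over $m$-tuples of overlapping independent sets bounds it from above. The same
scheme has been applied to bipartite graphs~\cite{DKM25},
hypergraphs~\cite{DDKMS26} and common induced subgraphs~\cite{GRS26}.

\paragraph{Direct First Moment Bounds}
The work closest to ours is that of Dhawan, K{\i}z{\i}lda\u{g}, Maitra, Mao and
Wee~\cite{DKMMW26}, who showed that correlated instances can be avoided. They stop
the algorithm at an intermediate size, condition on its history at that random
time, and take a union bound over the vertex sets that could extend the partial
solution. Their theorem concerns induced matchings, without look-ahead and with
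$p$ bounded away from~$1$. The argument nevertheless adapts readily to the present
setting, and it is the simplest earlier approach that we know of. Our proof
removes both of its devices, the stopping time and the enumeration of extensions.

\paragraph{Origin of Our Tools}
The fact that a new vertex avoids $f$ given vertices with probability $(1-p)^f$
already drives the analysis of the greedy algorithm by Grimmett and
McDiarmid~\cite{GM75}. Multiplying conditional exponential moments is the standard
adaptive form of Chernoff's method; see, e.g., Freedman~\cite{Fre73}. Weights
that are exponential in the number of unqueried pairs appear in the work of
Alweiss, Ben Hamida, He and Moreira~\cite{ABHM21} on the clique query problem,
where the idea is credited to Huy Pham. What we add is a choice of score that lets
these tools handle the entire theorem.

\subsection{Summary of Contributions}

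Write $x_+:=\max\{x,0\}$. Our argument shows that, whenever $np\ge1$, every online
algorithm satisfies
\begin{equation}\label{eq:master}
\EE\Bigl[\,b^{\frac12(|\A(G)|-L-1)_+^2\,-\,Q}\,\Bigr]\le e^{1/p}.
\end{equation}
Markov's inequality turns this into the main theorem of~\cite{GKW25}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For $c<\eps^2/2$, a $c$-restricted online algorithm reaches size $(1+\eps)L$ with
probability at most roughly $(np)^{-(\eps^2/2-c)L}$.
\end{theorem}

\paragraph{Sharpness of the Exponent}
The shorter proof is also more accurate. For constant $p$ and $c=0$, a variant of
the greedy algorithm matches the exponent $\eps^2/2$; see
Theorem~\ref{thm:achieve}.

\section{Setup and Main Results}

\subsection{Online Algorithms with Look-Ahead: Formal Definition}

We use the model of~\cite[Definition~2.1]{GKW25}. The \emph{status} of a
vertex-pair records whether it is an edge.

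\begin{definition}\label{def:online}
An \emph{online algorithm} $\A$ acts on $G\sim\G(n,p)$ with vertex set $[n]$,
using a random seed $\omega$ independent of~$G$. Each of its choices is a function
of $\omega$ and of the statuses revealed before that choice. It starts from
$V_0=E_0=\A_0(G)=\varnothing$, and round $t=1,\dots,n$ has three steps.
\begin{enumerate}
\item $\A$ picks $v_t\in[n]\setminus V_{t-1}$ and sets $V_t=V_{t-1}\cup\{v_t\}$.
The statuses of all pairs $\{u,v_t\}$ with $u\in V_{t-1}$ are revealed.
\item $\A$ picks $S_t\subseteq\binom{[n]}{2}$ and sets $E_t=E_{t-1}\cup S_t$.
The statuses of all pairs in $S_t$ are revealed.
\item $\A$ either \emph{accepts} $v_t$ and sets
$\A_t(G)=\A_{t-1}(G)\cup\{v_t\}$, or sets $\A_t(G)=\A_{t-1}(G)$. It may accept
only if $v_t$ has no neighbor in $\A_{t-1}(G)$.
\end{enumerate}
The output is $\A(G):=\A_n(G)$. The algorithm is \emph{$c$-restricted} if it
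always satisfies
\[
Q:=\Bigl|E_n\cap\tbinom{\A(G)}{2}\Bigr|\le cL^2 .
\]
\end{definition}

\subsection{Main Results}

Probabilities are taken over both $G$ and $\omega$.

\begin{theorem}\label{thm:main}
Let $\eps,\xi>0$ and $c\ge0$ satisfy $c+\xi<\eps^2/2$. There is a constant
$d=d(\eps,c,\xi)>1$ such that, for all $n\ge4$ and all $d/n\le p\le1-n^{-1/d}$,
every $c$-restricted online algorithm $\A$ satisfies
\begin{equation}\label{eq:main}
\Pr\Bigl[\,|\A(G)|\ge(1+\eps)\log_b(np)\Bigr]\le(np)^{-\xi\log_b(np)}.
\end{equation}
\end{theorem}

The main theorem of~\cite{GKW25} (Theorem~2.2 there) asserts~\eqref{eq:main}, in
the same range of~$p$ and for large~$n$, for some $c,\xi>0$ depending on~$\eps$.
The values obtained there are $c=\min\{\eps^2,1\}/8$ and
$\xi=\min\{\eps^2,1\}/64$, and Theorem~\ref{thm:main} covers them. Some bound on
$c$ is needed: for constant $p$ and $\eps<1$, a $3\eps$-restricted algorithm can
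succeed with high probability~\cite[Theorem~2.3]{GKW25}. We do not claim that
$\eps^2/2$ is the largest budget for which hardness holds.

\subsection{Sharpness of the Exponent}

For $c=0$, Theorem~\ref{thm:main} allows every $\xi<\eps^2/2$. The next result,
which plays no role in its proof, shows that no $\xi>\eps^2/2$ is possible.

\begin{theorem}\label{thm:achieve}
Fix $p\in(0,1)$ and $\eps>0$. There is a deterministic $0$-restricted online
algorithm $\A$ such that, as $n\to\infty$,
\[
\Pr\Bigl[\,|\A(G)|\ge(1+\eps)\log_b(np)\Bigr]
\ge(np)^{-(\eps^2/2+o(1))\log_b(np)}.
\]
\end{theorem}

\section{Overview of Technical Arguments}

\paragraph{The Score}
Suppose that, when a vertex is picked, $f$ of its pairs with the accepted set are
still unrevealed. It can then be accepted with probability at most $b^{-f}$. If it
is accepted, we give it the score $(f-L)_+$. The factor $b^{-f}$ cancels against
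$b^{f-L}$, so each round multiplies the exponential moment of the total score by
at most $1+b^{-L}=1+1/(np)$, whatever the algorithm does.

\paragraph{Large Outputs Force Large Scores}
Without look-ahead, $f$ is the current size of the accepted set. Growing this set
from $L$ to $(1+\eps)L$ therefore scores about
$1+2+\dots+\eps L\approx\eps^2L^2/2$. Each charged future query lowers the total
by at most one.

\section{Impossibility Result: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\A$ be any online algorithm, and assume $np\ge1$, so that $L\ge0$. Define
\[
f_t:=\bigl|\{u\in\A_{t-1}(G):\{u,v_t\}\notin E_{t-1}\}\bigr|,
\qquad
Y_t:=\begin{cases}(f_t-L)_+&\text{if $v_t$ is accepted,}\\
0&\text{otherwise.}\end{cases}
\]
We bound the total score $Y:=Y_1+\dots+Y_n$ from above and from below. Together,
the two bounds give~\eqref{eq:master}.

\subsection{Upper bound on the score: one round at a time}

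\begin{lemma}\label{lem:upper}
We have $\EE[b^Y]\le e^{1/p}$.
\end{lemma}

\begin{proof}
Let $\cH_t$ consist of $\omega$ and the statuses revealed before round~$t$. It
determines $v_t$, $f_t$ and $Y_1,\dots,Y_{t-1}$. For a fixed seed, a given history
occurs exactly when the pairs listed in it have the listed statuses. Hence, given
$\cH_t$, the unrevealed pairs are still edges independently with probability~$p$.

The pairs revealed before round $t$ are those in $\binom{V_{t-1}}{2}\cup E_{t-1}$.
As $v_t\notin V_{t-1}$, the pairs counted by $f_t$ are unrevealed, and $v_t$ can
be accepted only if all of them are non-edges. So
$\Pr[v_t\text{ is accepted}\mid\cH_t]\le b^{-f_t}$. Since $b^{Y_t}$ equals $1$
unless $v_t$ is accepted and $b^{Y_t}=b^{f_t-L}$, it follows that
\[
\EE\bigl[b^{Y_t}\,\big|\,\cH_t\bigr]\le1+b^{-f_t}\cdot b^{f_t-L}=1+\frac1{np}.
\]
Applying this for $t=n,n-1,\dots,1$ gives
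$\EE[b^Y]\le(1+1/(np))^n\le e^{1/p}$.
\end{proof}

\subsection{Lower bound on the score: counting pairs}

\begin{lemma}\label{lem:lower}
We always have $Y\ge\frac12\bigl(|\A(G)|-L-1\bigr)_+^2-Q$.
\end{lemma}

\begin{proof}
Let $s:=|\A(G)|$. For $0\le i<s$, consider the round $t$ in which the accepted set
grows from size $i$ to $i+1$. Then $f_t=i-g_i$, where $g_i$ counts the pairs of
$E_{t-1}$ that join $v_t$ to $\A_{t-1}(G)$. Thus $Y_t\ge(i-L)_+-g_i$. These pairs
lie in $E_n\cap\binom{\A(G)}{2}$, and each is counted only at its later endpoint,
so $\sum_ig_i\le Q$. Comparing the sum below with the integral of $(x-L)_+$, we get
\[
Y+Q\ge\sum_{0\le i<s}(i-L)_+\ge\tfrac12(s-1-L)_+^2 .\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

Put $D:=\frac12\log d$, where $\log$ is the natural logarithm. Choose $d$ so large
that $\eps D\ge1$ and $\eps/D+1/D^2\le\eps^2/2-c-\xi$. As
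in~\cite[Lemma~4.1]{GKW25}, the range of $p$ is used only to ensure that
\begin{equation}\label{eq:range}
L\ge pL\ge D .
\end{equation}
Indeed, if $p\le1/2$, then $\log b\le b-1\le2p$ and $\log(np)\ge\log d$, so
$pL\ge D$. If $p>1/2$, then $np\ge\sqrt n$ and $b\le n^{1/d}$, so $L\ge d/2$ and
$pL\ge d/4\ge D$.

Now let $\A$ be $c$-restricted. If $|\A(G)|\ge(1+\eps)L$, then
Lemma~\ref{lem:lower} and $\eps L\ge1$ give
\[
Y\ge\tfrac12(\eps L-1)^2-cL^2\ge(\eps^2/2-c)L^2-\eps L .
\]
By Lemma~\ref{lem:upper} and $\log b\ge p$, we have $\EE[b^Y]\le b^{1/p^2}$.
Markov's inequality therefore yields
\[
\Pr\bigl[\,|\A(G)|\ge(1+\eps)L\bigr]
\le b^{-(\eps^2/2-c)L^2+\eps L+1/p^2}
\le b^{-\xi L^2}=(np)^{-\xi L},
\]
where the second step uses $\eps L+1/p^2\le(\eps/D+1/D^2)L^2$, which follows
from~\eqref{eq:range}. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The two lemmas also apply to budgets of any other order. If $np\ge1$ and $Q\le B$
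always holds, then for every $z\ge0$ they give
\[
\Pr\Bigl[\,|\A(G)|\ge L+1+\sqrt{2B}+z\Bigr]\le e^{1/p}\,b^{-z^2/2}.
\]
\end{remark}

\section{Achievability Result: Proof of Theorem~\ref{thm:achieve}}

Let $K:=\lceil(1+\eps)L\rceil$ and $r:=\lfloor n/K\rfloor$. For large $n$ we have
$L\ge0$ and $r\ge n/(2K)$. Split the first $Kr$ vertices into $K$ consecutive
blocks of size~$r$. The algorithm inspects the vertices in their natural order and
makes no future queries. From each block it accepts the first vertex, if any, that
has no neighbor in the current set. It rejects all other vertices.

Condition on the graph induced by the first $i$ blocks, and suppose that each of
them has contributed a vertex. The next block then contributes with probability
\[
1-(1-b^{-i})^r\ \ge\ \tfrac12\min\{1,\,rb^{-i}\}\ \ge\ \frac{b^{-(i-L)_+}}{4K}.
\]
Here we used $1-e^{-x}\ge\frac12\min\{1,x\}$ for $x\ge0$, and
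$r\ge n/(2K)\ge b^L/(2K)$. Moreover,
\[
\sum_{0\le i<K}(i-L)_+\le\int_0^K(x-L)_+\,dx\le\tfrac12(\eps L+1)^2 .
\]
Multiplying over $0\le i<K$, we obtain
\[
\Pr\bigl[\,|\A(G)|=K\bigr]\ge(4K)^{-K}\,b^{-(\eps L+1)^2/2}
=(np)^{-(\eps^2/2+o(1))L},
\]
because $b$ is fixed and $K\log(4K)=o(L^2)$. This proves
Theorem~\ref{thm:achieve}. \qed

\end{document}
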